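\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pf}{\mathbb{P}_f}
\newcommand{\ND}{\mathcal{N}}
\newcommand{\KL}{\mathcal{K}}
\newcommand{\UV}{\mathcal{U}}
\newcommand{\Err}{\mathsf{T}}
\newcommand{\pG}{\mathtt{p}}
\newcommand{\xx}{\mathtt{x}}
\newcommand{\rr}{\mathtt{r}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}

\title{Two-sided dimension free bounds and an exact formula\\ for the error of Laplace approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

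\begin{document}
\maketitle

\begin{abstract}
We determine the total variation error of Laplace approximation for each individual log-concave posterior. Let $\delta$ be the unnormalized log-density of the posterior with respect to the approximating Gaussian. In any dimension, and with no smoothness assumption, the error coincides up to absolute factors with the truncated mean deviation of $\delta$ under the Gaussian. A related truncation gives the error up to a factor arbitrarily close to one. If the standardized Hessian varies by at most $\omega$ on a convex set of large Gaussian measure, the error equals $2\Phi(\sigma/2)-1+O(\omega)$ up to a tail term, where $\sigma^2$ is the variance of $\delta$ on that set. Under self-concordance, with sample size $n$ and effective dimension $\pG$, this formula is accurate in the whole concentration range $\pG\ll n$. The best known upper bound $\pG/\sqrt n$, which requires $\pG^2\ll n$, is a consequence. The results are applied to the posterior of a structured precision matrix.
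\end{abstract}

\noindent\emph{MSC Subject Classification:} Primary 62F15. Secondary 60E15, 62E17.

\tableofcontents

\section{Introduction}

Finite sample guarantees for Laplace approximation have improved quickly in recent years. For dimension $d$ and sample size $n$, total variation (TV) bounds of order $\sqrt{d^3/n}$ were given in \cite{De19,HK22}. Spokoiny \cite{Sp22}, whose result is our starting point, replaced $d$ by an effective dimension $\pG$ which accounts for the prior. The rate was then lowered to $d/\sqrt n$ in \cite{KGB25,Ka23b}, and to $\pG/\sqrt n$ by Katsevich and Spokoiny \cite{KS25}. Katsevich \cite{Ka23a} identified the leading term of the error, with a remainder of order $d^2/n$, and gave examples where the rate $d/\sqrt n$ is attained. The latest work turns to non-Gaussian approximations. Skew-symmetric corrections are studied in \cite{PK26}. Polynomial transports of a Gaussian, with error $d^{L+1}/n^L$ under higher order smoothness, are constructed in \cite{KK26}.

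\subsection{Motivation: the error for a given posterior}

The rate $\pG/\sqrt n$ is optimal in the worst case, but it need not describe the posterior at hand. For a $k\times k$ precision matrix it asks for $k^4\ll n$, although the approximation is accurate as soon as $k^3\ll n$; see Section~\ref{S3}. One would like a quantity which is equivalent to the error for every posterior and which does not involve the normalizing constant.

The fluctuations of the log-density ratio under the Gaussian are a natural candidate. Dehaene \cite{De19} proposed half of their variance as a proxy for the Kullback--Leibler (KL) divergence and supported it by approximations and experiments. Gaussian limits of this log-ratio also appear in recent work on Metropolis algorithms \cite{AR26,Br26}.

\subsection{Challenges}

\paragraph{Hidden mass.} A Gaussian average hardly sees a set of small Gaussian measure, while the posterior may give such a set most of its mass. The cited bounds exclude this by a separate tail estimate, which relies on smoothness or growth conditions. Known comparisons of distances between log-concave measures, such as \cite{MM14}, depend on the dimension.

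\paragraph{The range $\sqrt n\lesssim\pG\ll n$.} Here the posterior concentrates, but the density ratio need not be close to one. An expansion of this ratio around one is then of no use.

\subsection{This paper's contributions}

\paragraph{Two-sided bounds without smoothness.} Theorem~\ref{T1} determines the TV error up to absolute factors, and also up to a factor $1+o(1)$, by expectations of bounded functions under the Gaussian. Its only assumption is concavity of the log-posterior. It implies the TV bounds of \cite{Sp22} and, for log-concave posteriors, those of \cite{KS25}, up to absolute constants. Theorem~\ref{TKL} is the analogue for the KL divergence.

\paragraph{Exact error in the concentration range.} Theorem~\ref{T3} gives the value $2\Phi(\sigma/2)-1$ of the error. Under a third derivative bound the remainder is of order $\sqrt{(\pG+\log n)/n}$.

\paragraph{Critical dimension.} With four derivatives, Theorem~\ref{T4} gives a necessary and sufficient condition in terms of the third derivative at the mode. It is valid for $\pG\ll n^{2/3}$, and this range is optimal. Proposition~\ref{Plow} shows that the rate $\sqrt{\pG^3/n}$ of \cite{Sp22} is sharp under the radial smoothness condition used there, even if the Gaussian may be chosen freely.

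\medskip
Section~\ref{S2} states the general results and Section~\ref{S3} treats precision matrices. All proofs are in the Appendix.

\section{Two-sided bounds for Laplace approximation}\label{S2}

\subsection{Setup and conditions}

Let $f\colon\R^d\to[-\infty,\infty)$ satisfy $0<\int e^f<\infty$, and let $\Pf$ have density proportional to $e^f$. We compare $\Pf$ with a Gaussian measure $\ND(x^\circ,H^{-2})$, where $H$ is symmetric and positive definite. Laplace approximation corresponds to the maximizer $x^\circ=x^*$ of $f$ and to $H^2=D_G^2:=-\nabla^2f(x^*)$. Put
\[
 \delta(z)=f(x^\circ+H^{-1}z)+\|z\|^2/2 .
\]
In the variable $z$ the Gaussian becomes the standard normal law $\gamma$, and $\Pf$ becomes the law $\pi$ with $d\pi\propto e^{\delta}d\gamma$. Additive constants in $\delta$ play no role. In the Laplace case we subtract $f(x^*)$, so that $\delta$ is the remainder of the second order Taylor expansion. The object of study is
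\[
 \Err=\TV\bigl(\Pf,\ND(x^\circ,H^{-2})\bigr)=\sup_A|\pi(A)-\gamma(A)| .
\]
Functions of $z$ are regarded as random variables under $\gamma$, with expectation $\E$ and standard deviation $\sd$. Define
\[
 \Delta_j(\xi)=\inf_{\theta\in\R}\E\min\{1,|\xi-\theta|^j\},\quad j=1,2,
 \qquad \Psi(s)=2\Phi(s/2)-1,
\]
where $\Phi$ is the standard normal distribution function and $\phi=\Phi'$. The letters $C,c$ denote positive absolute constants which may change from line to line. We fix a level $\xx\ge1$.

\subsubsection{Concavity}

\begin{description}
\item[$(\mathcal C)$] \emph{The function $f$ is concave.}
\end{description}
This is weaker than condition $(\mathcal C_0)$ of \cite{Sp22}. It allows convex constraints and does not require a Gaussian prior.

\subsubsection{Effective dimension}

In the Laplace case, let $D\ge0$ be any matrix with $D^2\le D_G^2$, and set
\[
 \pG=\tr(D^2D_G^{-2}),\qquad \rr=\sqrt{\pG}+\sqrt{2\xx}.
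\]
Taking for $D^2$ the negative Hessian of the log-likelihood gives the effective dimension of \cite{Sp22}. The free choice of $D$ follows \cite{KS25}.

\subsubsection{Local smoothness conditions}

The general bounds use none of the following conditions.
\begin{description}
\item[$(\mathcal H)$] \emph{There is a closed convex set $\UV$ with $\gamma(\UV^c)\le e^{-\xx}$ such that $\delta$ is $C^2$ near $\UV$ and $\|\nabla^2\delta\|\le\omega$ on $\UV$, in operator norm.}
\end{description}
We write $\sd_\UV$ for the standard deviation under $\gamma(\cdot\mid\UV)$ and put $\sigma=\sd_\UV(\delta)$. The next condition, for $k=3,4$, refers to the Laplace case.
\begin{description}
\item[$(\mathcal T_k)$] \emph{The function $f$ is $C^k$ near $\{x^*+u:\|Du\|\le\rr\}$, and for all such $u$ and all $w\in\R^d$}
\[
 |\langle\nabla^kf(x^*+u),w^{\otimes k}\rangle|\le\tau_k\|Dw\|^k .
\]
\end{description}
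Under $(\mathcal T_k)$ we take $\UV=\{z:\|DD_G^{-1}z\|\le\rr\}$. Gaussian concentration gives $\gamma(\UV^c)\le e^{-\xx}$. The usual self-concordant scaling is $\tau_3\asymp n^{-1/2}$ and $\tau_4\asymp n^{-1}$.

\subsection{Error bounds for Laplace approximation}

\subsubsection{General bounds}

Let $M\ge2$ satisfy $M\gamma(\delta>-\infty)>1$, which is automatic when $f$ is finite. Choose $\theta_M$ with $\E\min\{e^{\delta-\theta_M},M\}=1$ and define
\[
 \Err_M=\E\bigl(1-e^{\delta-\theta_M}\bigr)_+ .
\]

\begin{theorem}\label{T1}
Suppose $(\mathcal C)$. Then, for every $d$ and every Gaussian $\ND(x^\circ,H^{-2})$,
\begin{equation}\label{two}
 \tfrac14\,\Delta_1(\delta)\le\Err\le C\,\Delta_1(\delta).
\end{equation}
Moreover, with an absolute constant $\kappa>0$,
\begin{equation}\label{sharp}
 \Err_M\le\Err\le\bigl(1+C(\log M)^{-\kappa}\bigr)\,\Err_M .
\end{equation}
\end{theorem}

The main theorem of \cite{Sp22} assumes that the Taylor remainder is at most $\omega_0\|Du\|^2/2$ in absolute value on a local set of Gaussian measure at least $1-e^{-\xx}$. Then $\Delta_1(\delta)\le\omega_0\pG/2+e^{-\xx}$, and \eqref{two} returns that theorem's TV bound up to a constant. Since \eqref{two} is two-sided, no other bound can improve on it by more than an absolute factor for any concave $f$.

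Both $\Delta_1(\delta)$ and $\Err_M$ are defined through Gaussian averages of bounded functions. They need only values of $f$, and no derivatives, tensor norms or posterior tail probabilities.

\begin{remark}
Concavity cannot be dropped, because a distant second mode changes $\Err$ and leaves $\Delta_1(\delta)$ almost unchanged. Our proof gives a very large $C$ and a small $\kappa$, and we have not tried to optimize them.
\end{remark}

The upper bound in \eqref{two} is the case $P=0$ of the following expansion.

\begin{theorem}\label{T2}
Suppose $(\mathcal C)$. For every $P\in L^2(\gamma)$ with $\E P=0$,
\[
 \E\Bigl|\frac{d\pi}{d\gamma}-1-P\Bigr|\le C\bigl\{\E P^2+\Delta_1(\delta-P)\bigr\}.
\]
\end{theorem}

\subsubsection{The exact error}

\begin{theorem}\label{T3}
Suppose $(\mathcal C)$ and $(\mathcal H)$. Then
\begin{equation}\label{profile}
 \bigl|\Err-\Psi(\sigma)\bigr|\le C\bigl(\omega+e^{-\xx/16}\bigr).
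\end{equation}
If $\UV=\R^d$, the right-hand side may be replaced by $5\omega$. If also $\omega<1$, then
\begin{equation}\label{KLvar}
 \frac{\sigma^2}{2(1+\omega)}\le\KL(\gamma,\pi)\le\frac{\sigma^2}{2(1-\omega)},
 \qquad\text{where } \KL(\gamma,\pi)=\int\log\frac{d\gamma}{d\pi}\,d\gamma .
\end{equation}
\end{theorem}

No dimension appears in these bounds, and $\sigma$ may have any size. Inequality \eqref{KLvar} turns the proxy of \cite{De19} into an estimate with relative error $O(\omega)$.

\subsubsection{Bounds under self-concordance}

Consider the Laplace case. Let $T=\nabla^3\delta(0)$ be the standardized third derivative of $f$ at $x^*$, and let $P_3(z)=\langle T,z^{\otimes3}\rangle/6$. The Hermite decomposition of $P_3$ gives
\begin{equation}\label{s3}
 \sigma_3^2:=\E P_3^2=\frac16\sum_{i,j,l}T_{ijl}^2+\frac14\sum_i\Bigl(\sum_jT_{ijj}\Bigr)^2 .
\end{equation}

\begin{theorem}\label{T4}
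Suppose $(\mathcal C)$.

{\rm(a)} Under $(\mathcal T_3)$,
\[
 |\Err-\Psi(\sigma)|\le C(\tau_3\rr+e^{-\xx/16}),\qquad
 \Err\le C(\sigma+e^{-\xx}),\qquad \sigma\le\tau_3(\pG+1)/2 .
\]

{\rm(b)} Under $(\mathcal T_4)$, with $\diamondsuit=\tau_4(\pG+2)^{3/2}+e^{-\xx}$,
\begin{gather}
 c\min\{1,\sigma_3\}-C\diamondsuit\le\Err\le C(\sigma_3+\diamondsuit),\label{b1}\\
 \Bigl|\Err-\tfrac12\E|P_3|\Bigr|+\sup_{A=-A}|\pi(A)-\gamma(A)|\le C(\sigma_3^2+\diamondsuit).\label{b2}
\end{gather}

{\rm(c)} Under both conditions, $|\Err-\Psi(\sigma_3)|\le C(\tau_3\rr+\diamondsuit+e^{-\xx/16})$.
\end{theorem}

Part (a) contains the rate $\tau_3\pG$ of \cite{KS25} as the worst case of $\sigma$. The leading term in \eqref{b2} is that of \cite{Ka23a}, where the remainder has order $(\tau_3^2+\tau_4)d^2$. The error over symmetric sets equals the TV error of the skew-symmetric approximation, for which \cite[Theorem 3.1]{PK26} gives the order $\tau_3^2\pG^2+\tau_3\tau_4\pG^3+\tau_4\pG^{3/2}$. Thus the term $\tau_4\pG^{3/2}$ already occurs in \cite{PK26}, and \eqref{b2} replaces the other two terms by $\sigma_3^2\le\tau_3^2(\pG+1)^2/4$. These three papers assume control of the posterior tails, or growth of $f$, where we assume concavity.

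\subsubsection{Critical dimension}

Take the self-concordant scaling and $\xx=16\log n$. By part (a), in the whole range $\pG\ll n$ the error tends to zero if and only if $\sigma\to0$. It tends to $\Psi(s)$ if $\sigma\to s$, and to one if $\sigma\to\infty$.

By \eqref{b1}, for $\pG\ll n^{2/3}$ the error tends to zero if and only if the explicit quantity \eqref{s3} does. The exponent $2/3$ is optimal. Indeed, for $f(z)=-\|z\|^2/2-\|z\|^4/(24n)$ we have $\sigma_3=0$, $\tau_4=1/n$ and $\Var\|z\|^4\asymp d^3$. Hence $\Err\asymp\min\{1,d^{3/2}/n\}$ by \eqref{two} and Lemma~\ref{Lmom}(c).

Condition $(\mathcal S_3)$ of \cite{Sp22} is weaker than $(\mathcal T_3)$, since it bounds the third derivative only along rays from $x^*$. The difference is essential.

\begin{proposition}\label{Plow}
There are absolute constants $d_0$ and $\eps_0>0$ with the following property. For $d\ge d_0$ and $0<\eps\le\eps_0$ there is a smooth strongly concave $f$ with $x^*=0$, $D_G=I$, $\sup\|\nabla^2\delta\|\le C\eps$ and
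\[
 |\langle\nabla^3f(tu),u^{\otimes3}\rangle|\le C\eps\,d^{-3/2}\|u\|^3,\qquad u\in\R^d,\ t\in[0,1],
\]
such that $\TV(\Pf,Q)\ge c\eps$ for every Gaussian $Q$. For its Laplace approximation, $\Err-\Psi(\sigma)\ge\eps/25$ whatever the choice of $\UV$.
\end{proposition}

Take $\eps=c\min\{1,\sqrt{d^3/n}\}$. Then $(\mathcal S_3)$ holds with constant one and $\pG=d$. So under that condition $\pG^3\ll n$ is necessary for Gaussian approximation of any kind. The example also shows that the order $\omega$ in \eqref{profile} is sharp. Finally, $\omega$ cannot be replaced there by the value $\omega_0$ of \cite{Sp22}, which is $O(\eps/d)$ in this example.

\subsubsection{Kullback--Leibler divergence}

\begin{theorem}\label{TKL}
Suppose $(\mathcal C)$ and $\Err\le1/2$. Then $\frac14\Delta_2(\delta)\le\KL(\pi,\gamma)\le C\Delta_2(\delta)$.
\end{theorem}

Under $(\mathcal T_3)$ the upper bound is at most $C(\sigma^2+e^{-\xx})$. This has order at most $\pG^2/n$, compared with $\sqrt{\pG^3/n}$ in \cite{Sp22}.

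\section{Laplace approximation for a structured precision matrix}\label{S3}

We observe $n\ge2$ independent vectors from $\ND(0,\Theta^{-1})$ in $\R^k$, with sample covariance $\widehat\Sigma>0$. The precision matrix $\Theta$ lies in a $d$-dimensional linear space $\mathcal L$ of symmetric matrices which contains a positive definite matrix. Gaussian graphical models are the main example. A flat prior leads to the concave function
\[
 f(\Theta)=\frac n2\bigl(\log\det\Theta-\tr\widehat\Sigma\Theta\bigr),\qquad \Theta\in\mathcal L,\ \Theta>0,
\]
with $f=-\infty$ elsewhere. A $G$-Wishart prior only changes $n$ and $\widehat\Sigma$. Bernstein--von Mises theorems for such models are proved in \cite{SKGW23}.

\begin{theorem}\label{TW}
Let $\bar k=k+\log n$. For every $\mathcal L$ and all data, the Laplace approximation satisfies
\[
 \Err\le C\sqrt{\frac{\bar k\,d}{n}},\qquad
 |\Err-\Psi(\sigma_3)|\le C\Bigl(\sqrt{\frac{\bar k}{n}}+\frac{\bar k\sqrt d}{n(1+\sigma_3)}\Bigr).
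\]
If $\mathcal L$ consists of all symmetric matrices, then
\[
 \Bigl|\Err-\Bigl\{2\Phi\Bigl(\sqrt{\frac{k^3}{6n}}\Bigr)-1\Bigr\}\Bigr|\le\frac{C\,\bar k}{\sqrt{kn}} .
\]
\end{theorem}

In the full model, $\tau_3\asymp n^{-1/2}$ for $D=D_G$ and $d\asymp k^2$. The bound $\tau_3d$ and the expansion of \cite{Ka23a} then both need $k^4\ll n$. Theorem~\ref{TW} shows that $k^3\ll n$ suffices for every $\mathcal L$.

In the full model the posterior is a Wishart law. For the Gaussian centered at its mean, the threshold $k^3\asymp n$ and the limiting error were found from the explicit density in \cite{JL15,BDER16,RR19}. The last display is the counterpart for the mode, obtained here from the general theory.

\appendix
\section{Tools and proofs}

The main step is to show that concavity alone excludes hidden mass. We prove this on the line and pass to $\R^d$ by the localization lemma of Lov\'asz and Simonovits \cite{LS93,KLS95}. This route to dimension free deviation inequalities is classical; see e.g.\ \cite{NSV03,BM11}. Throughout,
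\[
 \varphi(s)=(s-1)_+\,e^s,\qquad \chi(s)=\min\{1,s^2\}.
\]

\subsection{Tail integrals. Univariate case}

A \emph{needle} is a pair $(\nu,\xi)$, where $\nu$ is a probability measure with density $q$ on a bounded interval and $\xi\colon\R\to\R$, such that
\[
 q(t)e^{t^2/2}\ \text{ and }\ q(t)e^{\xi(t)}\ \text{ are log-concave},\qquad \xi(t)-t^2\ \text{ is concave}.
\]
This class is invariant under reflection. Let $S(t)=\nu((t,\infty))$, which is log-concave. The Gaussian isoperimetric inequality for strongly log-concave measures \cite{BL96} gives $q\ge J(S)$ inside the support, where $J=\phi\circ\Phi^{-1}$. Hence, for $y<z$ inside the support,
\begin{equation}\label{length}
 z-y\le\int_{S(z)}^{S(y)}\frac{du}{J(u)} .
\end{equation}

\begin{lemma}\label{Lcell}
Let $y<z$ lie inside the support and $|\xi(y)|,|\xi(z)|\le h$. Put $\ell=z-y$, $I_k=[z+(k-1)\ell,z+k\ell]$ and $b_k=\int_{I_k}e^\xi d\nu$. Then
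\[
 \xi\ge-h-\ell^2/4\ \text{ on } I_0,\qquad \xi\le h+2hk+k(k+1)\ell^2\ \text{ on } I_k,\ k\ge1,
\]
and $b_k\le b_j(b_j/b_0)^{(k-j)/j}$ for $1\le j< k$.
\end{lemma}

\begin{proof}
The function $\xi(t)-(t-y)(t-z)$ is concave and agrees with $\xi$ at $y$ and $z$. It lies above the line through these two values on $[y,z]$ and below it outside. This gives the first two bounds. By Pr\'ekopa's theorem, $s\mapsto\int_s^{s+\ell}qe^\xi$ is log-concave, which gives the third.
\end{proof}

\begin{lemma}\label{LA}
There is an absolute $\eta_0\in(0,1/2)$ such that every needle with $\int\chi(\xi)d\nu<\eta_0$ satisfies $\int\varphi(\xi)d\nu\le10^4\int\chi(\xi)d\nu$.
\end{lemma}

\begin{proof}
Since $J(\eta)/\eta\to\infty$ as $\eta\to0$, we can fix $\eta_1\le1/20$ with $9\eta/J(\eta)\le1/4$ for all $\eta\le\eta_1$. Set $\eta_0=\eta_1/100$ and take any $\eta$ with $100\int\chi(\xi)d\nu<\eta\le\eta_1$. It suffices to prove $\int\varphi(\xi)d\nu\le100\eta$.

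Call $t$ \emph{good} if $|\xi(t)|\le h:=1/10$. The other points have mass less than $\eta$, so every interval of mass $\eta$ contains a good point. By \eqref{length}, an interval of mass at most $9\eta$ inside $\{\eta\le S\le1-\eta\}$ has length at most $1/4$. By reflection it is enough to treat the half-line to the right of the median.

\emph{The bulk.} Let $\eta\le S(t)\le1/2$. Choose good points $y<z\le t$ with
\[
 S(z)\in[S(t),S(t)+\eta],\qquad S(y)\in[S(z)+2\eta,S(z)+3\eta].
\]
As $S(z)\le2S(t)$, we have $S(y)/S(z)\ge1+\eta/S(t)\ge S(z)/S(t)$. Convexity of $-\log S$ then gives $t-z\le z-y\le1/4$. Lemma~\ref{Lcell} with $k=1$ yields $\xi(t)\le0.425$, so $\varphi(\xi(t))=0$.

\emph{The tail.} Now choose good points with $S(y)\in[9\eta,10\eta]$ and $S(z)\in[\eta,2\eta]$. Again $\ell\le1/4$, and Lemma~\ref{Lcell} gives
\[
 b_0\ge7\eta\,e^{-0.116},\qquad b_1\le2\eta\,e^{0.425}\le4\eta,\qquad b_1/b_0\le\tfrac27e^{0.541}<\tfrac12 .
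\]
Therefore $b_k\le4\eta\,2^{1-k}$ for $k\ge1$. Also $\xi\le k^2$ on $I_k$. Hence
\[
 \int_z^\infty\varphi(\xi)\,d\nu\le4\eta\sum_{k\ge1}k^22^{1-k}=48\eta .
\]
The points between the median and $z$ belong to the bulk, so the total over both half-lines is at most $96\eta$.
\end{proof}

The next lemma needs only some overlap between $\nu$ and the truncation of $e^\xi\nu$.

\begin{lemma}\label{LB}
There is an absolute $A$ such that, for $0<\eps\le1/2$ and $\log M\ge\eps^{-A}$, every needle with
\begin{equation}\label{overlap}
 \int\min\{e^\xi,1\}\,d\nu>\eps\int\bigl(1+\min\{e^\xi,M\}\bigr)\,d\nu
\end{equation}
satisfies $\int\varphi(\xi)d\nu\le\eps^{-A}$.
\end{lemma}

\begin{proof}
Put $h=\log(4/\eps^2)$ and $N=\lceil2e^{7h}/\eps\rceil$. For $A$ large, $\log M\ge35hN^2$. By \eqref{overlap},
\[
 \int\min\{e^\xi,1\}d\nu\ge\eps,\qquad \int\min\{e^\xi,M\}d\nu\le1/\eps .
\]
Thus $\nu(e^\xi\ge\eps/2)\ge\eps/2$ and $\nu(e^\xi>4/\eps^2)\le\eps/4$. It follows that the compact set
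\[
 K=\{|\xi|\le h\}\cap\{\eps/16\le S\le1-\eps/16\}
\]
has mass at least $\eps/8$. Let $y=\min K$, $y'=\max K$, and let $z\in K$ be a median of the restriction of $\nu$ to $K$. Both $[y,z]$ and $[z,y']$ have mass at least $\eps/16$. By \eqref{length}, $(y'-y)^2\le8\log(16/\eps)\le16h$.

Apply Lemma~\ref{Lcell} to $y,z$. It gives $b_0\ge(\eps/16)e^{-5h}\ge e^{-7h}$, and $\xi\le35hk^2$ on $I_k$ for $k\ge1$. In particular $e^\xi\le M$ on $I_1\cup\dots\cup I_N$, so $b_1+\dots+b_N\le1/\eps$. Hence $b_j\le1/(\eps N)\le b_0/2$ for some $1\le j\le N$. The last bound of Lemma~\ref{Lcell} now gives $b_k\le\eps^{-1}2^{1-k/N}$ for $k>N$, and this bound is trivial for $1\le k\le N$. Therefore
\[
 \int_z^\infty\varphi(\xi)\,d\nu\le70h\,\eps^{-1}\sum_{k\ge1}k^22^{-k/N}\le ChN^3/\eps .
\]
The reflected argument with $y',z$ covers $(-\infty,z]$. Finally $N\le C\eps^{-15}$, so the total is at most $\eps^{-A}$ for $A$ large.
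\end{proof}

\subsection{Tail integrals. Multivariate case}

We will need reference measures slightly more general than $\gamma$. Call $(\mu,\xi)$ \emph{admissible} if the following hold:
\begin{itemize}
\item $\mu$ is a probability measure on $\R^d$ with density $e^{-V}$, and both $V-\|z\|^2/2$ and $\|z\|^2-V$ are convex;
\item $\xi\colon\R^d\to[-\infty,\infty)$, the function $\xi-V$ is concave, and $0<\int e^\xi d\mu<\infty$.
\end{itemize}
Under $(\mathcal C)$, the pair $(\gamma,\delta-\theta)$ is admissible for every $\theta\in\R$.

\begin{proposition}\label{Ptail}
Lemmas~\ref{LA} and~\ref{LB} hold, with the same constants, for every admissible pair $(\mu,\xi)$ in place of a needle.
\end{proposition}

\begin{proof}
We use the localization lemma in the following form \cite{LS93,KLS95}. If two continuous integrable functions on $\R^d$ have positive integrals, then there are a segment and a nonnegative affine function $l$ on it such that both functions have positive integrals over the segment with weight $l^{d-1}$. By continuity the segment may be taken nondegenerate.

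Let $g_1,g_2$ be bounded continuous functions on $[-\infty,\infty)$ with $\int g_i(\xi)d\mu>0$. We claim that some needle has the same two strict inequalities. The concave function $u=\xi-V$ is bounded above, because $e^u$ is integrable. The functions
\[
 u_j(z)=\sup_y\{u(y)-j\|z-y\|\}
\]
are finite, concave and continuous, and they decrease to $u$ almost everywhere. So both inequalities persist for $\xi_j=u_j+V$ with $j$ large. Apply the localization lemma to $g_i(\xi_j)e^{-V}$ and parametrize the resulting line by arc length. The density $q\propto l^{d-1}e^{-V}$ and the restriction of $\xi_j$ form a needle. This proves the claim.

If the statement of Lemma~\ref{LA} failed for $(\mu,\xi)$, the claim would apply, for large $L$, to
\[
 g_1=\eta_0-\chi,\qquad g_2=\min\{\varphi,L\}-10^4\chi .
\]
The resulting needle would contradict Lemma~\ref{LA}. For Lemma~\ref{LB}, argue in the same way with $g_1(s)=\min\{e^s,1\}-\eps(1+\min\{e^s,M\})$ and $g_2=\min\{\varphi,L\}-\eps^{-A}$.
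\end{proof}

\begin{proposition}\label{Pexp}
Let $(\mu,\xi)$ be admissible, $Z=\int e^\xi d\mu$, and $P\in L^2(\mu)$ with $\int P\,d\mu=0$. Then
\[
 \int\bigl|e^\xi/Z-1-P\bigr|\,d\mu\le C\beta,\qquad
 \beta:=\int\bigl(P^2+\min\{1,|\xi-P|\}\bigr)\,d\mu .
\]
\end{proposition}

\begin{proof}
The left-hand side is at most $2+\sqrt\beta$, so we may assume $2\beta<\eta_0$. From $\chi(\xi)\le2P^2+2\min\{1,|\xi-P|\}$ we get $\int\chi(\xi)d\mu\le2\beta$. Proposition~\ref{Ptail} then gives $\int\varphi(\xi)d\mu\le C\beta$.

On the set $\{|\xi|\le1,\ |\xi-P|\le1\}$ we have $|e^\xi-1-P|\le\xi^2+|\xi-P|$. Its complement has measure at most $3\beta$, and there $|e^\xi-1-P|\le\varphi(\xi)+e^2+2+P^2$. Hence $\int|e^\xi-1-P|d\mu\le C\beta$. In particular $|Z-1|\le C\beta$. It remains to note that $\int|e^\xi/Z-e^\xi|d\mu=|Z-1|$.
\end{proof}

\subsection{Proof of Theorems~\ref{T1}, \ref{T2} and \ref{TKL}}

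Proposition~\ref{Pexp} with $(\mu,\xi)=(\gamma,\delta-\theta)$, minimized over $\theta$, proves Theorem~\ref{T2}. The choice $P=0$ gives the upper bound in \eqref{two}. For $\rho\ge0$ and $2\le M\le\infty$,
\begin{equation}\label{elem}
 \min\{1,|\log\rho|\}\le2\,\bigl|\min\{\rho,M\}-1\bigr| .
\end{equation}
With $\rho=d\pi/d\gamma$ and $M=\infty$, this gives the lower bound in \eqref{two}.

\emph{Proof of \eqref{sharp}.} Put $\xi=\delta-\theta_M$, $\rho=e^\xi$ and $Z=\E\rho=1+\E(\rho-M)_+$. Since $\Err=\E(1-\rho/Z)_+$ and $Z\ge1$,
\begin{equation}\label{TM}
 \Err_M\le\Err\le\Err_M+Z-1 .
\end{equation}
Further, $\E|\min\{\rho,M\}-1|=2\Err_M$. So \eqref{elem} yields $\E\chi(\xi)\le\E\min\{1,|\xi|\}\le4\Err_M$. By \eqref{two}, $\Err\le C\Err_M$, which settles the case of $M$ below any absolute constant.

We may therefore assume that $\eps:=(\log M)^{-1/(A+1)}\le1/4$. If $\Err_M\ge1-2\eps$, then $\Err\le1\le(1+4\eps)\Err_M$. Otherwise $\E\min\{\rho,1\}=1-\Err_M>2\eps$, which is condition \eqref{overlap}. Proposition~\ref{Ptail} gives $\E\varphi(\xi)\le\eps^{-A}$, and it gives $\E\varphi(\xi)\le C\Err_M$ when $4\Err_M<\eta_0$. In all cases $\E\varphi(\xi)\le C\eps^{-A}\Err_M$. Hence
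\[
 Z-1\le\frac{\E\varphi(\xi)}{\log M-1}\le C\eps\,\Err_M ,
\]
and \eqref{TM} proves \eqref{sharp} with $\kappa=1/(A+1)$.

\emph{Proof of Theorem~\ref{TKL}.} The function $\psi(s)=(s-1)e^s+1$ satisfies $\chi/4\le\psi\le\chi+\varphi$. For $\xi=\delta-\theta$ and $Z=\E e^\xi$,
\[
 \E\psi(\xi)=Z\,\KL(\pi,\gamma)+\psi(\log Z).
\]
Choosing $\theta$ with $Z=1$ gives the lower bound. For the same $\theta$, the assumption $\Err\le1/2$ implies \eqref{overlap} with $\eps=1/5$ and any $M$. So $\KL(\pi,\gamma)\le1+5^A$, which suffices if $\Delta_2(\delta)\ge\eta_0$. Otherwise take any $\theta$ with $\E\chi(\xi)<\eta_0$. Then $Z\ge1/(2e)$, and Proposition~\ref{Ptail} gives $\KL(\pi,\gamma)\le2e\,\E\psi(\xi)\le C\,\E\chi(\xi)$. Minimize over $\theta$. \qed

\subsection{Proof of Theorem~\ref{T3}}

For $\UV=\R^d$ the assertions follow from Proposition~\ref{PG} with $F=\delta-\E\delta$, since $\KL(\gamma,\pi)=\log\E e^F$. In general we may assume $0<\omega\le1/20$. Put $w=2\omega$.

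\emph{Step 1: extension.} Wells' theorem \cite{We73} states the following. Suppose that a function $\delta$ and a vector field $G$ on a subset of a Hilbert space satisfy, for all $y,z$ in it,
\[
 \delta(z)-\delta(y)-\tfrac12\langle G(y)+G(z),z-y\rangle\le\frac w4\|z-y\|^2-\frac1{4w}\|G(z)-G(y)\|^2 .
\]
Then $\delta$ extends to a $C^1$ function $F$ on the whole space with $w$-Lipschitz gradient. Take $G=\nabla\delta$ on the convex set $\UV$. The left-hand side is at most $\omega\|z-y\|^2/4$, by the error bound for the trapezoidal rule. The right-hand side is at least $3\omega\|z-y\|^2/8$. So such an $F$ exists. Subtract a constant from both $\delta$ and $F$ so that $\E F=0$. Let $s^2=\E F^2$ and $d\tilde\pi\propto e^Fd\gamma$.

\emph{Step 2: the case $s^2\le\xx/2$.} The Hessian of $\|z\|^2/2-F$ lies between $0.9I$ and $1.1I$ almost everywhere. After a dilation, $(\tilde\pi,\delta-F)$ is therefore admissible. As $\delta-F=0$ on $\UV$, Proposition~\ref{Pexp} with $P=0$ gives $\TV(\pi,\tilde\pi)\le C\tilde\pi(\UV^c)$. By the Cauchy--Schwarz inequality and Proposition~\ref{PG}(a),
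\[
 \tilde\pi(\UV^c)\le e^{-\xx/2}\frac{(\E e^{2F})^{1/2}}{\E e^F}
 \le\exp\Bigl\{-\frac\xx2+\frac{s^2}{1-2w}-\frac{s^2}{2(1+w)}\Bigr\}\le e^{-\xx/2+0.8s^2}\le e^{-\xx/10}.
\]
Proposition~\ref{PG}(c) now gives $|\Err-\Psi(s)|\le5w+Ce^{-\xx/10}$.

\emph{Step 3: the case $s^2>\xx/2$.} Put $t=\sqrt{\xx/2}/s<1$ and $d\pi_t\propto e^{t\delta}d\gamma$. This measure is log-concave, and Step 2 applies to $t\delta$ and $tF$. The distance $\TV(\pi_t,\gamma)$ equals $\pi_t(E)-\gamma(E)$ for a set of the form $E=\{\delta>\theta\}$. Since $d\pi/d\pi_t$ is an increasing function of $\delta$, we have $\pi(E)\ge\pi_t(E)$. Thus
\[
 \Err\ge\TV(\pi_t,\gamma)\ge\Psi(\sqrt{\xx/2})-5w-Ce^{-\xx/10}.
\]
By Lemma~\ref{Lmom}(d), $\Psi(s)\ge\Psi(\sqrt{\xx/2})\ge1-e^{-\xx/16}$. So in both cases $|\Err-\Psi(s)|\le5w+Ce^{-\xx/16}$.

\emph{Step 4: from $s$ to $\sigma$.} Proposition~\ref{PG}(a) with $t=\pm1/(s+2w)$ gives $\E e^{tF}\le e$. Hence $\|F\|_4\le C(1+s)$. Since $\sigma=\sd_\UV(F)$, parts (b) and (d) of Lemma~\ref{Lmom} give $|\Psi(\sigma)-\Psi(s)|\le Ce^{-\xx/4}$. \qed

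\subsection{Proof of Theorem~\ref{T4}}

The gain from $\pG^{3/2}$ to $\pG$ through a gradient bound on a convex set is the idea of \cite{KGB25,KS25}. Let $B=D_G^{-1}D^2D_G^{-1}\le I$ and $Y=\|B^{1/2}z\|$, so that $\UV=\{Y\le\rr\}$. By Banach's theorem, the norm of a symmetric multilinear form on a Euclidean space is attained on the diagonal. Apply this to the inner product given by $B+tI$ and let $t\downarrow0$. Condition $(\mathcal T_k)$ then gives
\[
 |\langle\nabla^k\delta(z),w_1\otimes\dots\otimes w_k\rangle|\le\tau_k\prod_i\|B^{1/2}w_i\|,\qquad z\in\UV .
\]
The gradient and the Hessian of $\delta$ vanish at zero. By Taylor's formula, on $\UV$ and under the respective conditions,
\[
 \|\nabla^2\delta\|\le\tau_3\rr,\qquad \|\nabla\delta\|\le\tau_3Y^2/2,\qquad \|\nabla(\delta-P_3)\|\le\tau_4Y^3/6 .
\]
We have $\E Y^4\le\pG^2+2\pG$ and $\E Y^6\le\pG^3+6\pG^2+8\pG$. Conditioning on $\{Y\le\rr\}$ can only decrease these moments. Lemma~\ref{Lmom}(a) gives
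\[
 \sigma\le\tau_3(\pG+1)/2,\qquad \sd_\UV(\delta-P_3)\le\tau_4(\pG+2)^{3/2}/6,\qquad \Delta_1(\delta-P_3)\le\diamondsuit .
\]
Part (a) follows from Theorems~\ref{T1} and~\ref{T3} and Lemma~\ref{Lmom}(a). The functional $\Delta_1$ satisfies the triangle inequality, so $|\Delta_1(\delta)-\Delta_1(P_3)|\le\diamondsuit$. Together with \eqref{two} and Lemma~\ref{Lmom}(c), this proves \eqref{b1}. Theorem~\ref{T2} with the odd function $P=P_3$ proves \eqref{b2}. Finally, parts (b)--(d) of Lemma~\ref{Lmom} give
\begin{equation}\label{swap}
 |\Psi(\sigma)-\Psi(\sigma_3)|\le C\Bigl(\frac{\sd_\UV(\delta-P_3)}{1+\sigma_3}+e^{-\xx/4}\Bigr),
\end{equation}
which yields part (c). \qed

\subsection{Proof of Proposition~\ref{Plow}}

Fix $g_0(t)=\tanh(Kt)$, with $K$ so large that $\E|g_0(z_1)|\ge0.9$. Fix a smooth $\zeta\colon\R\to[0,1]$ which equals $0$ on $(-\infty,1/4]$ and $1$ on $[1/2,\infty)$. Define
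\[
 g(z)=\zeta\bigl(\|z\|/\sqrt d\bigr)\,g_0\bigl(\sqrt d\,z_1/\|z\|\bigr),\qquad f(z)=-\|z\|^2/2+\eps g(z).
\]
On $\{\|z\|\ge\sqrt d/4\}$, the arguments of $\zeta$ and $g_0$ have gradients and Hessians bounded by an absolute constant. Hence $\|\nabla^2g\|\le C$, and $f$ is strongly concave for small $\eps$. As $g$ vanishes near zero, $x^*=0$, $D_G=I$ and $\delta=\eps g$. The second factor of $g$ is constant along rays, which gives the bound on the third derivative.

The function $g$ is odd and bounded by one. By the law of large numbers, $o_d:=\E|g-g_0(z_1)|\to0$ as $d\to\infty$. Therefore
\begin{equation}\label{lin}
 \E\Bigl|\frac{d\pi}{d\gamma}-1-\eps g_0(z_1)\Bigr|\le\eps(o_d+C\eps).
\end{equation}
For $d$ large and $\eps$ small, this gives $0.44\eps\le\Err\le\eps$. On the other hand, $\Psi(\sigma)\le\sigma/\sqrt{2\pi}\le0.4\eps$.

Now let $Q$ be Gaussian with $\TV(\pi,Q)\le\eps$. Its first marginal is within $2\eps$ of $\ND(0,1)$ in TV. So the mean and variance of this marginal are within $C\eps$ of $0$ and $1$. Its density with respect to $\ND(0,1)$ is then within $C\eps^2$ of a quadratic polynomial in $L^1(\ND(0,1))$. In that space $g_0$ has positive distance $c_0$ from the quadratic polynomials. By \eqref{lin}, $2\TV(\pi,Q)\ge\eps(c_0-o_d-C\eps)\ge c_0\eps/2$. \qed

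\subsection{Proof of Theorem~\ref{TW}}

Let $\Theta_*$ be the maximizer and $a=\sqrt{2/n}$. Write $\Theta=\Theta_*^{1/2}(I+aW)\Theta_*^{1/2}$, with $W$ in the space $\mathcal L'=\Theta_*^{-1/2}\mathcal L\Theta_*^{-1/2}$. The first order condition gives
\[
 f(\Theta)-f(\Theta_*)=a^{-2}\tr\{\log(I+aW)-aW\}.
\]
So the Laplace approximation makes $W$ standard Gaussian in $\mathcal L'$ for the Frobenius norm $\|\cdot\|_F$, and $P_3=\frac a3\tr W^3$.

In the full space of symmetric matrices, $\E\lambda_{\max}(W)\le\sqrt{2k}$; see \cite{DS01}. By Jensen's inequality the same holds for the projection onto $\mathcal L'$. Take $\xx=16\log n$ and $r=\sqrt{2k}+\sqrt{2\xx+2}$, so that $r^2\le C\bar k$. By Gaussian concentration, the operator norm ball $\UV=\{\|W\|\le r\}$ has $\gamma(\UV^c)\le e^{-\xx}$. We may assume $ar\le1/2$, since otherwise all three bounds are trivial.

The gradients of $\delta$ and $\delta-P_3$ are the projections onto $\mathcal L'$ of $aW^2(I+aW)^{-1}$ and $-a^2W^3(I+aW)^{-1}$. The Hessian of $\delta$ is the restriction to $\mathcal L'$ of a form with eigenvalues $1-(1+a\lambda_i)^{-1}(1+a\lambda_j)^{-1}$, where $\lambda_i$ are the eigenvalues of $W$. Hence, on $\UV$,
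\[
 \|\nabla^2\delta\|\le6ar,\qquad \|\nabla\delta\|_F\le2ar\|W\|_F,\qquad \|\nabla(\delta-P_3)\|_F\le2a^2r^2\|W\|_F .
\]
As $\E(\|W\|_F^2\mid\UV)\le2d$, Lemma~\ref{Lmom}(a) gives $\sigma\le C\sqrt{\bar kd/n}$ and $\sd_\UV(\delta-P_3)\le C\bar k\sqrt d/n$. The first two claims follow from \eqref{two}, \eqref{profile} and \eqref{swap}.

In the full model, the diagonal entries of $W$ have variance $1$ and the others have variance $1/2$. The first Hermite component of $\tr W^3$ is $\frac32(k+1)\tr W$, with variance $\frac94k(k+1)^2$. The third component is $6\sum_{i<j<l}W_{ij}W_{jl}W_{li}$, with variance $\frac92\binom k3$, plus orthogonal terms of total variance $O(k^2)$. Thus $\Var\tr W^3=3k^3+O(k^2)$. It follows that
\[
 \sigma_3\ge c\sqrt{k^3/n},\qquad \bigl|\sigma_3-\sqrt{2k^3/(3n)}\bigr|\le C\sqrt{k/n}.
\]
Insert these bounds and $d\le k^2$ into the second claim. \qed

\section{Some results for Gaussian functionals}

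\subsection{Moments}

\begin{lemma}\label{Lmom}
Let $\UV$ be convex with $\gamma(\UV^c)\le e^{-\xx}$, $\xx\ge1$.
\begin{itemize}
\item[\rm(a)] If $\xi$ is $C^1$ near $\UV$, then $\sd_\UV^2(\xi)\le\E(\|\nabla\xi\|^2\mid\UV)$. Also $\Delta_j(\xi)\le\sd_\UV^j(\xi)+e^{-\xx}$ for $j=1,2$.
\item[\rm(b)] If $\E\xi=0$, then $|\sd_\UV(\xi)-\sd(\xi)|\le3e^{-\xx/4}\|\xi\|_4$.
\item[\rm(c)] If $P$ is a polynomial of degree at most four, then $\|P\|_4\le9\|P\|_2$ and
\[
 c\min\{1,\sd(P)\}\le\Delta_1(P)\le\min\{1,\sd(P)\}.
\]
\item[\rm(d)] For $s,s'\ge0$, we have $|\Psi(s')-\Psi(s)|\le C|s'-s|/(1+s)$ and $1-\Psi(s)\le e^{-s^2/8}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first bound is the Brascamp--Lieb inequality \cite{BL76} for $\gamma(\cdot\mid\UV)$. For the second, take $\theta=\E(\xi\mid\UV)$.

(b) Let $\eta=\gamma(\UV^c)\le1/2$. The Cauchy--Schwarz inequality gives $|\E(\xi^2\mid\UV)-\E\xi^2|\le2\sqrt\eta\,\|\xi\|_4^2$ and $\E(\xi\mid\UV)^2\le4\eta\,\E\xi^2$. So the two variances differ by at most $6\sqrt\eta\,\|\xi\|_4^2$.

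(c) The first bound is Gaussian hypercontractivity. Apply it to $P-\theta$ and use the Paley--Zygmund inequality. This gives $\gamma(|P-\theta|\ge\sd(P)/2)\ge c$ for every $\theta$. The upper bound is clear.

(d) The first bound is trivial if $|s'-s|>(1+s)/2$. Otherwise use $\Psi'(y)=\phi(y/2)\le C/(1+y)$. The second bound is the standard Gaussian tail estimate.
\end{proof}

\subsection{Functions with Lipschitz gradient}

Part (a) below is related to the small deviation inequality of Paouris and Valettas \cite{PV18} for convex functions. Its proof uses the Bou\'e--Dupuis formula, as does Chen's treatment of that case \cite{Ch23}. Part (b) is a second order Poincar\'e inequality in the spirit of \cite{Ch09,NPR09}, but it has no factor involving $\nabla F$. This is what makes Theorem~\ref{T3} dimension free. Its proof is a martingale embedding argument; cf.\ \cite{EMZ20}.

\begin{proposition}\label{PG}
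Let $F\colon\R^d\to\R$ have $w$-Lipschitz gradient, $\E F=0$ and $\E F^2=s^2$. Let $N$ be standard normal on $\R$.
\begin{itemize}
\item[\rm(a)] If $|t|w<1$, then $\displaystyle\frac{t^2s^2}{2(1+|t|w)}\le\log\E e^{tF}\le\frac{t^2s^2}{2(1-|t|w)}$.
\item[\rm(b)] For every $1$-Lipschitz $g\colon\R\to\R$, we have $|\E g(F)-\E g(sN)|\le\sqrt{\pi/2}\;w$.
\item[\rm(c)] If $\E e^F<\infty$ and $d\tilde\pi\propto e^Fd\gamma$, then $|\TV(\tilde\pi,\gamma)-\Psi(s)|\le5w$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $(B_t)$ be a Brownian motion in $\R^d$ with filtration $(\mathcal F_t)$, and let $v_t=\E(\nabla F(B_1)\mid\mathcal F_t)$. The Clark--Ocone formula gives $F(B_1)=\int_0^1\langle v_t,dB_t\rangle$. With $a(t)=\E\|v_t\|^2$, it follows that $s^2=\int_0^1a(t)dt$.

(a) It suffices to take $t=1$. Both $F(B_1)$ and $e^{F(B_1)}$ are integrable. Under these conditions the Bou\'e--Dupuis formula \cite{BD98,HW22} states that
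\[
 \log\E e^F=\sup_u\E\Bigl\{F\Bigl(B_1+\int_0^1u_t\,dt\Bigr)-\frac12\int_0^1\|u_t\|^2dt\Bigr\},
\]
where $u$ runs over progressively measurable processes with $\E\int_0^1\|u_t\|^2dt<\infty$. Expand $F$ to first order at $B_1$. The remainder is at most $\frac w2\int_0^1\|u_t\|^2dt$ in absolute value. Since $u$ is adapted, the linear term has expectation $\E\int_0^1\langle v_t,u_t\rangle dt$. So the expression under the supremum lies between the two values
\[
 \E\int_0^1\Bigl(\langle v_t,u_t\rangle-\frac{1\pm w}2\|u_t\|^2\Bigr)dt .
\]
Their suprema, attained at $u=v/(1\pm w)$, equal $s^2/(2(1\pm w))$.

(b) We may assume that $g$ is smooth with bounded derivatives. Put
\[
 R(t)=\int_t^1a(t')\,dt',\qquad G(t,y)=\E g\bigl(y+\sqrt{R(t)}\,N\bigr),\qquad X_t=\int_0^t\langle v,dB\rangle .
\]
Then $\partial_tG=-\frac12a(t)\,\partial_y^2G$, and It\^o's formula gives
\[
 \E g(F)-\E g(sN)=\frac12\int_0^1\E\bigl[\partial_y^2G(t,X_t)\,\bigl(\|v_t\|^2-a(t)\bigr)\bigr]\,dt .
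\]
Times with $a(t)=0$ contribute nothing. At other times, Gaussian integration by parts gives $|\partial_y^2G|\le\sqrt{2/(\pi R(t))}$. As $v$ is a martingale, $a$ is nondecreasing, so $R(t)\ge(1-t)a(t)$. Moreover, $v_t$ is a $w$-Lipschitz function of $B_t$. The Gaussian Poincar\'e inequality therefore gives $\Var\|v_t\|^2\le4tw^2a(t)$. The factors $a(t)$ cancel, and
\[
 |\E g(F)-\E g(sN)|\le\sqrt{\frac2\pi}\;w\int_0^1\sqrt{\frac t{1-t}}\,dt=\sqrt{\frac\pi2}\;w .
\]

(c) We may assume $w\le1/5$ and $s>0$. Let $K_0=\log\E e^F$ and $\Lambda(K)=\E(1-e^{sN-K})_+$. Then $\TV(\tilde\pi,\gamma)=\E(1-e^{F-K_0})_+$ and $\Lambda(s^2/2)=\Psi(s)$. The map $y\mapsto(1-e^y)_+$ is $1$-Lipschitz, so (b) gives $|\TV(\tilde\pi,\gamma)-\Lambda(K_0)|\le1.26\,w$.

By (a), both $K_0$ and $s^2/2$ lie in $[s^2/2.4,\,s^2/1.6]$, and $|K_0-s^2/2|\le ws^2/1.6$. For $K$ in this interval put $\lambda=K/s^2\le1$. Then
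\[
 0\le\Lambda'(K)=\E\bigl[e^{sN-K}\mathbf 1(sN<K)\bigr]\le\E e^{\lambda(sN-K)}=e^{-K^2/(2s^2)}\le e^{-s^2/11.52}.
\]
Hence $|\Lambda(K_0)-\Psi(s)|\le11.52\,w/(1.6\,e)\le2.65\,w$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AR26} Autoregressive proposals based upon Laplace approximations. Preprint, arXiv:2612.17215, 2026.

\bibitem{BL96} D. Bakry and M. Ledoux. L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. \emph{Invent. Math.} 123, 1996.

\bibitem{BM11} S. Bobkov and M. Madiman. Concentration of the information in data with log-concave distributions. \emph{Ann. Probab.} 39, 2011.

\bibitem{BD98} M. Bou\'e and P. Dupuis. A variational representation for certain functionals of Brownian motion. \emph{Ann. Probab.} 26, 1998.

\bibitem{BL76} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22, 1976.

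\bibitem{Br26} A. Brown. Convergence of independence Metropolis--Hastings algorithms in high dimensions: iteration lengths, cutoff profiles, and diagnostic unreliability. arXiv:2610.34531, 2026.

\bibitem{BDER16} S. Bubeck, J. Ding, R. Eldan and M. Z. R\'acz. Testing for high-dimensional geometry in random graphs. \emph{Random Structures Algorithms} 49, 2016.

\bibitem{Ch09} S. Chatterjee. Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143, 2009.

\bibitem{Ch23} W.-K. Chen. A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses. arXiv:2311.08351, 2023.

\bibitem{DS01} K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol. I, 2001.

\bibitem{De19} G. Dehaene. A deterministic and computable Bernstein--von Mises theorem. arXiv:1904.02505, 2019.

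\bibitem{EMZ20} R. Eldan, D. Mikulincer and A. Zhai. The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Ann. Probab.} 48, 2020.

\bibitem{HW22} Y. Hariya and S. Watanabe. The Bou\'e--Dupuis formula and the exponential hypercontractivity in the Gaussian space. \emph{Electron. Commun. Probab.} 27, 2022. arXiv:2110.14852.

\bibitem{HK22} T. Helin and R. Kretschmann. Non-asymptotic error estimates for the Laplace approximation in Bayesian inverse problems. \emph{Numer. Math.} 150, 2022.

\bibitem{JL15} T. Jiang and D. Li. Approximation of rectangular beta-Laguerre ensembles and large deviations. \emph{J. Theoret. Probab.} 28, 2015.

\bibitem{KLS95} R. Kannan, L. Lov\'asz and M. Simonovits. Isoperimetric problems for convex bodies and a localization lemma. \emph{Discrete Comput. Geom.} 13, 1995.

\bibitem{KGB25} M. J. Kasprzak, R. Giordano and T. Broderick. How good is your Laplace approximation of the Bayesian posterior? Finite-sample computable error bounds for a variety of useful divergences. \emph{J. Mach. Learn. Res.} 26, 2025.

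\bibitem{KK26} Alexander Katsevich and Anya Katsevich. High-dimensional Laplace asymptotics up to the concentration threshold. arXiv:2602.23151, 2026.

\bibitem{Ka23a} Anya Katsevich. The Laplace approximation accuracy in high dimensions: a refined analysis and new skew adjustment. arXiv:2306.07262, 2023.

\bibitem{Ka23b} Anya Katsevich. Improved dimension dependence in the Bernstein--von Mises theorem via a new Laplace approximation bound. arXiv:2308.06899, 2023.

\bibitem{KS25} Anya Katsevich and V. Spokoiny. A unified theory of the high-dimensional Laplace approximation with application to Bayesian inverse problems. arXiv:2509.07952, 2025.

\bibitem{LS93} L. Lov\'asz and M. Simonovits. Random walks in a convex body and an improved volume algorithm. \emph{Random Structures Algorithms} 4, 1993.

\bibitem{MM14} E. Meckes and M. Meckes. On the equivalence of modes of convergence for log-concave measures. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116, 2014.

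\bibitem{NSV03} F. Nazarov, M. Sodin and A. Volberg. The geometric Kannan--Lov\'asz--Simonovits lemma, dimension-free estimates for the distribution of the values of polynomials, and the distribution of the zeros of random analytic functions. \emph{St. Petersburg Math. J.} 14, 2003.

\bibitem{NPR09} I. Nourdin, G. Peccati and G. Reinert. Second order Poincar\'e inequalities and CLTs on Wiener space. \emph{J. Funct. Anal.} 257, 2009.

\bibitem{PV18} G. Paouris and P. Valettas. A Gaussian small deviation inequality for convex functions. \emph{Ann. Probab.} 46, 2018.

\bibitem{PK26} A. Peiretti and M. J. Kasprzak. High-dimensional skew-symmetric Laplace approximations: sharper error bounds and a hyperbolic refinement. arXiv:2612.12017, 2026.

\bibitem{RR19} M. Z. R\'acz and J. Richey. A smooth transition from Wishart to GOE. \emph{J. Theoret. Probab.} 32, 2019.

\bibitem{SKGW23} P. Sarkar, K. Khare, M. Ghosh and M. P. Wand. High-dimensional Bernstein von-Mises theorems for covariance and precision matrices. arXiv:2309.08556, 2023.

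\bibitem{Sp22} V. Spokoiny. Dimension free non-asymptotic bounds on the accuracy of high dimensional Laplace approximation. arXiv:2204.11038, 2022.

\bibitem{We73} J. C. Wells. Differentiable functions on Banach spaces with Lipschitz derivatives. \emph{J. Differential Geom.} 8, 1973.

\end{thebibliography}
\end{document}
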